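# Distinct distances on algebraic curves without incidence theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and de Zeeuw proved that $m$ points on one irreducible plane algebraic curve and $n$ points on another determine $\Omega(\min\{m^{2/3}n^{2/3},m^2,n^2\})$ distinct distances, unless the curves are parallel lines, orthogonal lines or concentric circles. We give a short proof whose main tools are Bézout's inequality in the plane, one resultant and the Cauchy–Schwarz inequality. It yields the stronger bound $\Omega(\min\{mn^{1/2},m^{1/2}n\})$. For $m=n$ this is the best known bound $\Omega(n^{3/2})$, which was previously obtained from an Elekes–Szabó theorem.

## 1. Introduction

A *curve of degree at most $d$* is the zero set in $\mathbb R^2$ of a nonzero real polynomial of degree at most $d$. It is *irreducible* if it is the zero set of a polynomial that is irreducible over $\mathbb R$. Equal lines count as parallel, and equal circles as concentric. We write $|pq|$ for Euclidean distance, and $A\gg B$ if $A\ge cB$ for some $c>0$ depending only on $d$.

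**Theorem 1.** *Let $C_1,C_2$ be irreducible curves of degree at most $d$, possibly equal, that are not parallel lines, orthogonal lines or concentric circles. Let $P\subset C_1$ and $Q\subset C_2$ have $m\ge2$ and $n\ge2$ points. Then the number $D$ of distinct distances $|pq|$ with $p\in P$, $q\in Q$ satisfies*
$$D\gg\min\{mn^{1/2},\,m^{1/2}n\}.$$

Whether $0$ is counted as a distance changes $D$ by at most a factor of two. We count it.

Both main theorems of Pach and de Zeeuw [7] follow, the one-curve theorem with exponent $3/2$ in place of $4/3$.

**Corollary 2.**

(a) *For curves as in Theorem 1 and all $m,n\ge1$, we have $D\gg\min\{m^{2/3}n^{2/3},m^2,n^2\}$.*

(b) *If a curve of degree at most $d$ contains no line or circle, then any $n\ge 2$ points on it determine $\gg n^{3/2}$ distinct distances.*

*Proof.* (a) Say $m\le n$. The case $m=1$ is trivial. Otherwise
$$D\gg mn^{1/2}=(m^{2/3}n^{2/3})^{3/4}(m^2)^{1/4}\ge\min\{m^{2/3}n^{2/3},m^2\}.$$

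(b) We may assume $n>d$. Some irreducible factor of the defining polynomial vanishes on at least $n/d$ of the points. Apply Theorem 1 with $C_1=C_2$ its zero set and $P=Q$ the set of those points. ∎

### Previous results

For two lines, Elekes and Rónyai [4] proved a superlinear bound, Elekes [3] obtained the exponent $5/4$, and Sharir, Sheffer and Solymosi [11] proved Corollary 2(a). For one general curve, Charalambides [2] obtained the exponent $5/4$.

Pach and de Zeeuw [7] proved Corollary 2(a) in general. They construct curves in $\mathbb R^4$, project them generically to the plane and apply the Pach–Sharir incidence theorem. To verify its hypotheses they use the Milnor–Thom bound, a graph colouring, and an analysis of common components that treats lines, each type of conic, and higher degrees separately. Natarajan and Sheffer [6] adapted this approach to Pfaffian curves.

A second route goes through the Elekes–Szabó theorem of Raz, Sharir and de Zeeuw [9], which Raz [8] used for one curve in any dimension. Solymosi and Zahl [12] improved that theorem and obtained the best known bounds: Corollary 2(b), and $\min\{m^{3/4}n^{3/4},m^2,n^2\}$ for two lines. Baer-Erenfeld and Raz [1] combined it with rigidity theory to get $n^{3/2}$ for two curves in any dimension, neither contained in a hyperplane or a quadric. This route needs an incidence theorem, the structure theory of [9], and a further argument to exclude the group case.

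### What is new

The contribution is the proof. It uses no incidence theorem, no Elekes–Szabó or rigidity theory, no varieties in higher dimensions, and no special treatment of conics. We do not improve the exponent $3/2$, and for unbalanced sets on two lines the bound of [12] can be stronger than ours.

For $p,p'\in P$, the points $(|qp|^2,|qp'|^2)$ with $q\in C_2$ lie on a plane curve, namely $C_2$ written in bipolar coordinates. We make two observations about these curves.

1. **The bipolar equation determines $|pp'|$ up to boundedly many choices**, because its restriction to the line $pp'$ is a perfect square. So only boundedly many disjoint pairs give the same curve. This replaces the case analysis of [7].
2. **For neighbouring pairs, Cauchy–Schwarz suffices.** Take about $m$ pairs of points that are nearly consecutive along $C_1$. The two coordinates are then typically within $O(D/m)$ places of each other in the ordered list of squared distances. So about $m$ different curves each have about $n$ points in a set of size $O(D^2/m)$. Any two of them meet in $O(1)$ points, which forces $D^2/m\gg\min\{mn,n^2\}$.

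Several ingredients are borrowed. Auxiliary curves of this kind go back to [3, 4]. The count of close pairs follows the sumset argument of Ruzsa, Shakan, Solymosi and Szemerédi [10], and proximity was brought to the present problem in [12]. The use of symmetries to explain coinciding curves is from [7], and Lemma 4(c) is a variant of the symmetry lemma there. Apart from textbook facts, everything we use is proved below.

## 2. Preliminaries

**Bézout's inequality** (see [5]). *Coprime polynomials $f,g\in\mathbb R[x,y]$ have at most $\deg f\cdot\deg g$ common zeros in $\mathbb C^2$.*

Thus, if $C$ is an infinite irreducible curve of degree at most $d$, its irreducible polynomial divides every polynomial that vanishes at infinitely many points of $C$. In particular that polynomial has degree at most $d$. Also, $C$ meets any line other than itself in at most $d$ points, and any circle other than itself in at most $2d$ points.

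An *arc* is a homeomorphic image of an interval. The following fact is standard.

**Lemma 3.** *A curve of degree at most $d$ is a union of at most $d^3$ points and at most $d^3$ open arcs.*

*Proof.* Take the defining polynomial $f$ squarefree. After rotating the axes and scaling $f$, it is monic in $y$. Then $f$ and $\partial f/\partial y$ are coprime, so $f(x,\cdot)$ has a multiple complex root for at most $d(d-1)$ values of $x$. At most $d^3$ points of the curve lie above these values, which cut the $x$-axis into at most $d^2$ open intervals. Over each interval the roots of $f(x,\cdot)$ are simple and vary continuously, so the real roots form at most $d$ graphs of continuous functions. ∎

**Reductions.** Suppose that the smaller of $m,n$, say $m$, is bounded in terms of $d$. Theorem 1 then asserts that $D\gg n^{1/2}$, which is trivial if $n\le d^3$. If $n>d^3$, then $C_2$ is infinite by Lemma 3. As $m\ge2$, there is a point $p\in P$ such that $C_2$ is not a circle centred at $p$. This point alone gives $D\ge n/(2d)$.

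So we may assume that $m$ and $n$ are large in terms of $d$, and hence that both curves are infinite. After deleting at most one point from each of $P$ and $Q$, we have:

> **(A)** $C_2$ is not a circle centred at a point of $P$, and $C_1$ is not a circle centred at a point of $Q$.

The theorem is symmetric in the two curves, so we may also assume:

> **(B)** If $C_1$ is a line, then so is $C_2$.

From now on $f$ is the irreducible polynomial of $C_2$. Call a line *bad* if $f$ is constant on it or if it is an axis of symmetry of $C_2$. Let $\Gamma$ be the group of orientation-preserving isometries that map $C_2$ onto itself. The next lemma is the only place where the three exceptional configurations are excluded.

**Lemma 4.**

(a) *$C_1$ is not a bad line.*

(b) *Each $p\in P$ lies on at most $3d$ bad lines.*

(c) *Each orbit of $\Gamma$ contains at most $2d$ points of $C_1$.*

*Proof.* (a) If $C_1$ is a line, then so is $C_2$ by (B). The bad lines are then those parallel or orthogonal to $C_2$.

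(b) If $f$ is constant on a line, then the top-degree homogeneous part of $f$ vanishes in the direction of that line. There are at most $d$ such directions. Next fix $q\in C_2\setminus\{p\}$. Reflections in distinct lines through $p$ send $q$ to distinct points of a circle centred at $p$. By (A), at most $2d$ of these points lie on $C_2$, so at most $2d$ axes of symmetry pass through $p$.

(c) If $\Gamma$ contains a nontrivial translation, then $C_2$ has infinitely many collinear points and so is a line. Each orbit then lies on two lines parallel to $C_2$, neither of which is $C_1$.

Otherwise $\Gamma$ is abelian, since its commutators are translations. Commuting nontrivial rotations have the same centre, so $\Gamma$ consists of rotations about one point $o$. Every orbit other than $\{o\}$ lies on a circle centred at $o$, so we are done unless $C_1$ is such a circle. In that case $C_2$ is not such a circle. The orbit of a point of $C_2\setminus\{o\}$ then has at most $2d$ points, and hence $|\Gamma|\le2d$. ∎

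## 3. The bipolar equation

Call an ordered pair $(p,p')$ of distinct points of $C_1$ *good* if the line $pp'$ is not bad. Given a good pair, put $L=|pp'|$. Let $\sigma$ be the orientation-preserving isometry with $\sigma(0,0)=p$ and $\sigma(L,0)=p'$, and let $F=f\circ\sigma$. Then $F$ is irreducible. Since the pair is good, $F(x,0)$ is not constant and $F$ is not even in $y$.

The squared distances from $\sigma(x,y)$ to $p$ and $p'$ are
$$u=x^2+y^2,\qquad v=(x-L)^2+y^2.$$
Conversely, $x=(u-v+L^2)/(2L)$ and $y^2=u-x^2$. So this substitution is an isomorphism from $\mathbb R[u,v]$ onto $\mathbb R[x,y^2]$, the ring of polynomials that are even in $y$. Hence there is a unique polynomial $G=G_{pp'}$ with
$$G\bigl(x^2+y^2,\ (x-L)^2+y^2\bigr)=F(x,y)\,F(x,-y).\tag{1}$$
It has three properties.

* $G(|qp|^2,|qp'|^2)=0$ for every $q\in C_2$, by (1).
* $\deg G\le2d$, because $x$ is linear and $y^2$ is quadratic in $u,v$.
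* $G$ is irreducible. Otherwise $F(x,y)F(x,-y)$ would be a product of two nonconstant polynomials that are even in $y$. By unique factorization one of them would be proportional to $F$, which is not even in $y$.

**Lemma 5.** *Let $G$ be the polynomial of some good pair. At most $128d^3$ points $p$ occur as the first point of a good pair $(p,p')$ with $G_{pp'}$ proportional to $G$.*

*Proof.* **Step 1: $H(r,s)=G(r^2,s^2)$ is squarefree.** One of the partial derivatives $G_u,G_v$ is nonzero. Say it is $G_u$, the other case being symmetric. The irreducible polynomial $G$ is not proportional to $u$, since $C_2$ has more than one point. So $G$ and $uG_u$ are coprime and have finitely many common complex zeros. Since $rH_r=2r^2G_u(r^2,s^2)$, the polynomials $H$ and $H_r$ also have finitely many common complex zeros. A repeated factor of $H$ would give infinitely many.

**Step 2: there are at most $32d^2$ possible values of $L=|pp'|$.** The polynomial
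$$K(x,t)=H(x,x-t)=G\bigl(x^2,(x-t)^2\bigr)$$
depends only on $G$, has degree at most $4d$, and is squarefree by Step 1. If $G_{pp'}$ is proportional to $G$, then setting $y=0$ in (1) gives
$$K(x,L)=c\,F(x,0)^2\qquad\text{with } c\ne0.$$
As $F(x,0)$ is not constant, $K$ has degree at least $2$ in $x$, and $K(x,L)$ has a multiple complex root. The resultant $R(t)=\operatorname{Res}_x(K,K_x)$ lies in the ideal generated by $K$ and $K_x$, so $R(L)=0$.

By Gauss's lemma $K$ is squarefree in $\mathbb R(t)[x]$, so $R$ is not the zero polynomial. It is a determinant of order less than $8d$ with entries of degree at most $4d$. Hence it has at most $32d^2$ roots.

**Step 3: each value of $L$ allows at most $4d$ points $p$.** Once $G$ and $L$ are fixed, (1) and unique factorization leave at most two possibilities for $F=f\circ\sigma$, up to a scalar. If $f\circ\sigma$ and $f\circ\tau$ are proportional, for orientation-preserving isometries $\sigma$ and $\tau$, then $\sigma^{-1}(C_2)=\tau^{-1}(C_2)$. So $\tau\sigma^{-1}$ belongs to $\Gamma$, and it maps $\sigma(0,0)$ to $\tau(0,0)$. Thus $p=\sigma(0,0)$ lies in one of two fixed orbits of $\Gamma$, and Lemma 4(c) applies. ∎

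## 4. Proof of Theorem 1

**Choosing neighbouring pairs.** By Lemma 3, some arc of $C_1$ contains $\gg m$ points of $P$. Order them along the arc and split them into $\gg m$ blocks of $3d^2$ consecutive points, ignoring any remainder.

Let $p$ be the first point of a block. By Lemma 4(a) and (b), the bad lines through $p$ contain at most $3d(d-1)<3d^2-1$ other points of $C_1$. So the block contains a point $p'$ such that $(p,p')$ is good. Choose one such pair in each block.

By Lemma 5, among these pairs there are $M\gg m$ pairs $(p_i,p_i')$ whose polynomials $G_i$ are pairwise non-proportional. Let $A_i\subset C_1$ be the closed subarc from $p_i$ to $p_i'$. The arcs $A_1,\dots,A_M$ are pairwise disjoint.

**Neighbouring points give close distances.** Let $\Delta=\{|pq|^2:p\in P,\ q\in Q\}$, so that $|\Delta|=D$. For $(u,v)\in\Delta^2$, let $w(u,v)$ be the number of elements of $\Delta$ in the closed interval with endpoints $u$ and $v$. Put
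$$X=\{(u,v)\in\Delta^2:\ w(u,v)\le 4dD/M\}.$$
For each $u$ there are at most $8dD/M$ choices of $v$, so
$$|X|\le 8dD^2/M.\tag{2}$$

Fix $q\in Q$ and write $z_i(q)=(|qp_i|^2,|qp_i'|^2)\in\Delta^2$. Suppose that $\rho\in\Delta$ lies in the closed interval between the two coordinates of $z_i(q)$. By continuity, $A_i$ contains a point at distance $\sqrt\rho$ from $q$. By (A), $C_1$ has at most $2d$ such points. Since the arcs are disjoint, each $\rho$ occurs in this way for at most $2d$ indices $i$. Therefore
$$\sum_{i=1}^M w(z_i(q))\le 2dD,$$
and so $z_i(q)\in X$ for at least $M/2$ indices $i$.

**Cauchy–Schwarz.** Let $X_i=X\cap z_i(Q)$. Two circles with distinct centres share at most two points, so each map $z_i$ is at most two-to-one. Summing over $q\in Q$ gives
$$I:=\sum_{i=1}^M|X_i|\ge Mn/4.\tag{3}$$

The set $X_i$ lies in the zero set of $G_i$. The $G_i$ are irreducible, pairwise non-proportional and of degree at most $2d$. By Bézout's inequality, $|X_i\cap X_j|\le4d^2$ for $i\ne j$. If $k(z)$ is the number of sets $X_i$ that contain $z$, then
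$$I^2=\Bigl(\sum_{z\in X}k(z)\Bigr)^2\le|X|\sum_{z\in X}k(z)^2=|X|\sum_{i,j}|X_i\cap X_j|\le|X|\,\bigl(I+4d^2M^2\bigr).$$
Dividing by $|X|I^2$ and using (2) and (3), we get
$$\frac{M}{8dD^2}\le\frac1{|X|}\le\frac1I+\frac{4d^2M^2}{I^2}\le\frac4{Mn}+\frac{64d^2}{n^2}.$$
Hence $D^2\gg\min\{M^2n,\,Mn^2\}\gg\min\{m^2n,\,mn^2\}$. ∎

## References

1. H. Baer-Erenfeld and O. E. Raz, *Distinct distances for points lying on curves in $\mathbb R^d$ — the bipartite case*, arXiv:2304.06812.
2. M. Charalambides, *Distinct distances on curves via rigidity*, Discrete Comput. Geom. 51 (2014), 666–701.
3. G. Elekes, *A note on the number of distinct distances*, Period. Math. Hungar. 38 (1999), 173–177.
4. G. Elekes and L. Rónyai, *A combinatorial problem on polynomials and rational functions*, J. Combin. Theory Ser. A 89 (2000), 1–20.
5. W. Fulton, *Algebraic Curves*, W. A. Benjamin, 1969.
6. A. Natarajan and A. Sheffer, *Distinct distances on Pfaffian curves*, arXiv:2510.04337.
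7. J. Pach and F. de Zeeuw, *Distinct distances on algebraic curves in the plane*, Combin. Probab. Comput. 26 (2017), 99–117; arXiv:1308.0177.
8. O. E. Raz, *A note on distinct distances*, Combin. Probab. Comput. 29 (2020), 650–663.
9. O. E. Raz, M. Sharir and F. de Zeeuw, *Polynomials vanishing on Cartesian products: the Elekes–Szabó theorem revisited*, Duke Math. J. 165 (2016), 3517–3566.
10. I. Ruzsa, G. Shakan, J. Solymosi and E. Szemerédi, *On distinct consecutive differences*, arXiv:1910.02159.
11. M. Sharir, A. Sheffer and J. Solymosi, *Distinct distances on two lines*, J. Combin. Theory Ser. A 120 (2013), 1732–1736.
12. J. Solymosi and J. Zahl, *Improved Elekes–Szabó type estimates using proximity*, J. Combin. Theory Ser. A 201 (2024), 105813; arXiv:2211.13294.
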